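\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kak}{Kak}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Abelian horocyclic actions are loosely Kronecker]{A short proof that abelian horocyclic actions are loosely Kronecker}
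\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kanigowski, Kunde, Vinhage and Wei that ergodic abelian horocyclic actions on finite-volume quotients of connected semisimple Lie groups are loosely Kronecker. We also reprove their vanishing criterion for the Kakutani invariant. Both results follow from a law of large numbers: for any ergodic $\R^n$-action, the Feldman--Nadler distance between two independent orbits converges to a constant. This replaces the nesting argument, and its only ergodic input is the mean ergodic theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kakutani equivalence compares measure-preserving systems up to isomorphism and a controlled change of time. For transformations and flows, its simplest class consists of the \textbf{loosely Kronecker} systems, in which most long orbits look alike after a slight reparametrization \cite{Fel,Kat,ORW}. Feldman and Nadler \cite{FN} extended this notion to $\R^n$-actions. Ratner \cite{Rat78} proved that horocycle flows are loosely Kronecker, and Kanigowski, Kunde, Vinhage and Wei \cite{KKVW} recently proved the higher rank analogue. The purpose of this paper is to simplify their proof.

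\subsection{Loosely Kronecker $\R^n$-actions}
We use the definitions of \cite[\S4.1--4.2]{KKVW}. Throughout, $\alpha$ is a jointly Borel, measure-preserving, ergodic $\R^n$-action on a standard probability space $(X,\mu)$. Partitions are finite and Borel, and $\mc P(x)$ is the atom of $\mc P$ containing $x$. We write $m$ for Lebesgue measure and $C_R=[-R,R]^n$. Matrices carry the Euclidean operator norm.

By a \textbf{cell} we mean a set $D=\mc L(C_1)$ with $\mc L\in\GL_n(\R)$, so that $RD=\mc L(C_R)$ is again a cell. Let $\mc D_D$ be the group of smooth diffeomorphisms of $D$ which are the identity near $\partial D$. Given a partition $\mc P$, points $x,y\in X$ and $h\in\mc D_D$, set
\begin{align*}
d_D(x,y;h)&=\frac{m\{v\in D:\mc P(\alpha_{h(v)}x)\neq\mc P(\alpha_vy)\}}{m(D)},\\
f_D(x,y)&=\inf_{h\in\mc D_D}\big(d_D(x,y;h)+\norm{h'-\id}_\infty\big).
\end{align*}
The choice $h=\id$ shows that $0\le f_D\le1$.

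\begin{definition}[\cite{FN}]
The process $(\alpha,\mc P)$ is \textbf{loosely Kronecker} if, for each $\ve>0$ and all large $R$, there is $E_R\subset X$ with $\mu(E_R)>1-\ve$ and $f_{C_R}<\ve$ on $E_R\times E_R$. The action is loosely Kronecker if this holds for every $\mc P$.
\end{definition}

\subsection{Statement of Results}

\subsubsection{Horocyclic actions}
Let $G$ be a connected semisimple Lie group with Lie algebra $\mf g$. Take $Y\in\mf g$ with $\ad Y$ diagonalizable over $\R$, and let $\mf u$ be the sum of the eigenspaces of $\ad Y$ with positive eigenvalue. The group $U=\exp\mf u$ is called \textbf{horocyclic}. When it is abelian, we identify $\mf u$ with $\R^n$ by an arbitrary basis.

\begin{theorem}[\cite{KKVW}]\label{thm:horo}
Let $U$ be an abelian horocyclic subgroup of a connected semisimple Lie group $G$, and let $\Gamma<G$ be a lattice. If the action $\alpha_vx=\exp(v)x$ on $G/\Gamma$ is ergodic for the Haar probability measure, then it is loosely Kronecker.
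\end{theorem}

\subsubsection{The vanishing criterion}
Put $B_D(x,\ve)=\{y:f_D(x,y)<\ve\}$. Let $K_D(\ve,\mc P)$ be the least number of such balls whose union has measure greater than $1-\ve$. Let $\mc S$ be the set of smooth, nondecreasing, unbounded functions $s:(0,\infty)\to(0,\infty)$ such that $s(aR)/s(R)\to1$ as $R\to\infty$ for each $a>0$. The \textbf{Kakutani invariant} is
\[
h^{\Kak}_{\mu,s}(\alpha,\mc L)=\sup_{\mc P}\ \limsup_{\ve\to0}\ \liminf_{R\to\infty}\frac{\log K_{\mc L(C_R)}(\ve,\mc P)}{s(|\det\mc L|\,R)}.
\]

\begin{theorem}[\cite{KKVW}]\label{thm:vanish}
Fix any $\mc L\in\GL_n(\R)$. An ergodic $\R^n$-action $\alpha$ is loosely Kronecker if and only if $h^{\Kak}_{\mu,s}(\alpha,\mc L)=0$ for all $s\in\mc S$.
\end{theorem}

For flows this criterion goes back to Ratner \cite{Rat81}. The statement in \cite{KKVW} assumes zero entropy, which we will not need. The appendix of \cite{KKVW} also proves Nadler's Abramov formula, which we neither use nor reprove.

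\subsubsection{A law of large numbers}
We deduce both theorems from the following one.

\begin{theorem}\label{thm:lln}
For every ergodic $\R^n$-action $\alpha$ and every partition $\mc P$, there is a constant $\lambda(\mc P)\in[0,1]$ such that, for every cell $D$,
\[
f_{RD}\longrightarrow\lambda(\mc P)\quad\text{in }L^1(\mu\times\mu)\text{ as }R\to\infty.
\]
\end{theorem}

The process is loosely Kronecker exactly when $\lambda(\mc P)=0$. Since the limit is constant, it can be computed on any set of pairs whose measure stays bounded away from zero. For a horocyclic action, renormalizing the pairs $(x,gx)$ with $g$ near the identity supplies such pairs.

\subsection{Relation to earlier work}
The proof in \cite{KKVW} passes from a small proportion of matched orbits to almost all of them by a \textbf{nesting argument}. This is an induction over scales which improves the match by a definite amount at each step. The method comes from \cite{KS,ORW}, and from \cite{JS} for $\Z^n$-actions. In \cite{KKVW} it is supported by the Pugh--Shub theorem on ergodic elements, a comparison of averaging shapes, and a reduction to generating partitions. The application to $G/\Gamma$ then uses topological Kakutani balls, partitions with null boundary, and the injectivity radius. None of these steps is needed here.

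We do keep two constructions from that proof. One is to glue matchings on tiles after a common translation inserted by a cutoff \cite[\S4.4]{KKVW}. The other is to match nearby orbits by renormalized center-stable holonomy \cite[\S5]{KKVW}, which generalizes \cite{Rat78}. The conformal element in Lemma~\ref{lem:grading} is known \cite[\S7]{KKVW22}, and we include a short proof.

The idea behind Theorem~\ref{thm:lln} is familiar for sequences. Subadditivity gives the Chv\'atal--Sankoff constant for longest common subsequences \cite{CS}. Khalifa \cite{Kha} shows that edit costs between independent stationary ergodic sequences have a constant limit, using invariance of the limit under each of the two shifts. The same invariance is used by Best and Peres \cite{BP} for edit distance exponents, and by Garc\'ia-Ramos and Kwietniak \cite{GK} for the Feldman--Katok pseudometric. Our proof of Proposition~\ref{prop:M} adapts the usual $L^1$ argument of subadditive ergodic theory (cf.~\cite{Kin,AK}), without invoking those theorems. Our contribution is the version for $\R^n$-matchings and its use in place of nesting, which we have not found in the literature.

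\subsection*{Structure of the paper}
\S\ref{sec:prelim} collects elementary facts. \S\ref{sec:invariant} proves Theorem~\ref{thm:lln} and then Theorem~\ref{thm:vanish}. \S\ref{sec:horo} proves Theorem~\ref{thm:horo} and does not depend on \S\ref{sec:vanish}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matchings}\label{sec:match}
Suppose that $\phi\in C_c^\infty(\inter D,\R^n)$ and $\norm{\phi'}_\infty<1$. By the contraction principle and the inverse function theorem, $\id+\phi$ is a diffeomorphism of $\R^n$. It fixes every point outside $D$, so it restricts to an element of $\mc D_D$. All our matchings will be built this way.

The function $d_D(x,y;h)$ is Borel in $(x,y)$ by Fubini's theorem. It is also continuous in $h$ for the $C^1$ topology. Indeed, if $h_j\to h$ in $\mc D_D$, the operators $\varphi\mapsto\varphi\circ h_j$ are uniformly bounded on $L^1(D)$ and converge on continuous functions, hence on all of $L^1(D)$. The infima and suprema over matchings in this paper can therefore be taken over countable dense sets, and they are Borel functions of $(x,y)$.

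\begin{lemma}\label{lem:triangle}
Let $c_n=3^n+5$ and $0<\ve\le1/2$. If $y,z\in B_D(x,\ve)$, then $f_D(y,z)<c_n\ve$.
\end{lemma}

\begin{proof}
Choose matchings $h$ for $(x,y)$ and $k$ for $(x,z)$, each of total cost less than $\ve$. Let $A_h,A_k\subset D$ be their mismatch sets, and put $\ell=h^{-1}\circ k$. For $v\notin A_k\cup\ell^{-1}(A_h)$,
\[
\mc P(\alpha_{\ell(v)}y)=\mc P(\alpha_{k(v)}x)=\mc P(\alpha_vz).
\]
The derivative of $\ell^{-1}=k^{-1}\circ h$ has norm at most $3$, so $d_D(y,z;\ell)<(1+3^n)\ve$. Also $\ell'-\id=(h'\circ\ell)^{-1}(k'-h'\circ\ell)$ has norm at most $4\ve$.
\end{proof}

\subsection{The mean ergodic theorem}\label{sec:met}
Let $\beta$ be an ergodic measure-preserving action of $\R^k$ on a probability space. Let $F_R\subset\R^k$ be a F\o lner family, meaning that $m(F_R\triangle(F_R+t))/m(F_R)\to0$ for each $t\in\R^k$. Then for every bounded measurable $\varphi$,
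\[
\frac1{m(F_R)}\int_{F_R}\varphi\circ\beta_t\,dt\longrightarrow\int\varphi\qquad\text{in }L^2\text{, and hence in }L^1.
\]
We recall the reason. The averages are contractions of $L^2$ which fix constants and tend to zero on each coboundary $\psi-\psi\circ\beta_t$. By ergodicity, constants and coboundaries span a dense subspace.

\section{The Kakutani invariant and the law of large numbers}\label{sec:invariant}

\subsection{Convergence of the matching distance}
Fix $\mc P$. We first hold the allowed distortion $\delta\in(0,1]$ fixed and consider the best proportion of agreement,
\[
M_D^\delta(x,y)=\sup\{1-d_D(x,y;h):h\in\mc D_D,\ \norm{h'-\id}_\infty<\delta\}.
\]
The next lemma says that this quantity is superadditive, even after one orbit has been translated.

\begin{lemma}\label{lem:glue}
Let $D$ and $Q$ be cells and $\theta\in(0,1)$. If $R$ is large enough, then for all $x,y\in X$ and $w\in C_{\sqrt R}$,
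\begin{equation}\label{eq:glue}
M^\delta_{RD}(x,y)\ge\frac1{m(RD)}\int_{\theta RD}M^\delta_Q(\alpha_{z+w}x,\alpha_zy)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\inter D)$ equal to $1$ on a neighborhood of $\theta D$, and put $\chi_R(v)=\chi(v/R)$. For large $R$ we have $\chi_R=1$ on $\theta RD+Q$, and
\[
|w|\,\norm{\nabla\chi_R}_\infty\le\sqrt{n/R}\,\norm{\nabla\chi}_\infty<\delta\qquad\text{for all }w\in C_{\sqrt R}.
\]

The cell $Q$ is a fundamental domain of a lattice $\Lambda\subset\R^n$. Fix $t\in Q$ and let $Z=(t+\Lambda)\cap\theta RD$. For each $z\in Z$, take any $h_z=\id+\phi_z\in\mc D_Q$ with $\norm{\phi_z'}_\infty<\delta$, and extend $\phi_z$ by zero. Define
\[
h(v)=v+\chi_R(v)\,w+\sum_{z\in Z}\phi_z(v-z).
\]
The tiles $z+Q$ lie in $RD$ and have disjoint interiors, and $\chi_R$ is constant on them. Thus at each point at most one of the terms after $v$ has nonzero derivative. It follows that $\norm{h'-\id}_\infty<\delta$, and $h\in\mc D_{RD}$ by \S\ref{sec:match}.

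For $u\in Q$ we have $h(z+u)=z+w+h_z(u)$. So on the tile $z+Q$, the map $h$ compares the orbits of $x$ and $y$ exactly as $h_z$ compares those of $\alpha_{z+w}x$ and $\alpha_zy$ on $Q$. Counting agreement on the tiles only, and taking the supremum over the maps $h_z$, we get
\[
m(RD)\,M^\delta_{RD}(x,y)\ge m(Q)\sum_{z\in(t+\Lambda)\cap\theta RD}M^\delta_Q(\alpha_{z+w}x,\alpha_zy).
\]
Averaging over $t\in Q$ gives \eqref{eq:glue}.
\end{proof}

\begin{proposition}\label{prop:M}
Let $\gamma_\delta=\sup_Q\int M^\delta_Q\,d(\mu\times\mu)$, where $Q$ ranges over all cells. For every cell $D$, we have $M^\delta_{RD}\to\gamma_\delta$ in $L^1(\mu\times\mu)$.
\end{proposition}

\begin{proof}
All unmarked integrals are against $\mu\times\mu$. Consider the $\R^{2n}$-action
\[
\beta_{(z,w)}(x,y)=(\alpha_{z+w}x,\alpha_zy).
\]
It contains all the maps $\alpha_v\times\id$ and $\id\times\alpha_v$, so it is ergodic.

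Fix $Q$ and $\theta$, and let $A_R$ be the average of $M^\delta_Q\circ\beta_{(z,w)}$ over the F\o lner set $\theta RD\times C_{\sqrt R}$. Averaging \eqref{eq:glue} over $w$ gives $M^\delta_{RD}\ge\theta^nA_R$ for large $R$. By \S\ref{sec:met}, $A_R\to\int M^\delta_Q$ in $L^1$. Hence
\[
\limsup_{R\to\infty}\int(\gamma_\delta-M^\delta_{RD})^+\le\gamma_\delta-\theta^n\int M^\delta_Q.
\]
The right side can be made arbitrarily small by the choice of $Q$ and $\theta$, so the left side is zero. Since $RD$ is itself a cell, $\int M^\delta_{RD}\le\gamma_\delta$. Therefore
\[
\int|M^\delta_{RD}-\gamma_\delta|=\int(M^\delta_{RD}-\gamma_\delta)+2\int(\gamma_\delta-M^\delta_{RD})^+\le2\int(\gamma_\delta-M^\delta_{RD})^+\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
In the definition of $f_{RD}$ we may assume $\norm{h'-\id}_\infty<1$, since any other $h$ costs at least as much as the identity. Rounding $\norm{h'-\id}_\infty$ up to the next strictly larger multiple of $1/k$ gives
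\[
f_{RD}\le\min_{1\le j\le k}\Big(\frac jk+1-M_{RD}^{j/k}\Big)\le f_{RD}+\frac1k.
\]
By Proposition~\ref{prop:M}, the middle term converges in $L^1$ to a constant $\lambda_k$ which does not depend on $D$. Thus $\limsup_R\norm{f_{RD}-\lambda_k}_{L^1}\le1/k$. In particular $|\lambda_k-\lambda_l|\le1/k+1/l$, and $\lambda(\mc P)=\lim_k\lambda_k$ is the required constant.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $D$ be a cell and write $\lambda=\lambda(\mc P)$.
\begin{enumerate}
\item[(i)] If $\lambda=0$, then $\sup_x\mu(B_{RD}(x,\ve))\to1$ for every $\ve>0$.
\item[(ii)] If $\lambda>0$, then $\sup_x\mu(B_{RD}(x,\ve_0))\to0$ for $\ve_0=\lambda/(2c_n)$.
\item[(iii)] The process $(\alpha,\mc P)$ is loosely Kronecker if and only if $\lambda=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\lambda=0$, then $\int\mu(B_{RD}(x,\ve))\,d\mu(x)=(\mu\times\mu)\{f_{RD}<\ve\}\to1$. This proves (i). If $\lambda>0$, Lemma~\ref{lem:triangle} gives, for every $x$,
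\[
\mu(B_{RD}(x,\ve_0))^2\le(\mu\times\mu)\{f_{RD}<\lambda/2\}.
\]
The right side tends to zero, which proves (ii).

For (iii), suppose $\lambda=0$ and let $\ve\in(0,1)$. For large $R$, part (i) provides a ball $B_{C_R}(x,\ve/c_n)$ of measure greater than $1-\ve$. By Lemma~\ref{lem:triangle} it can serve as $E_R$. Conversely, the existence of $E_R$ gives $\int f_{C_R}\,d(\mu\times\mu)\le3\ve$ for large $R$, so $\lambda=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanish}}\label{sec:vanish}
Let $D=\mc L(C_1)$. If $\alpha$ is loosely Kronecker, Corollary~\ref{cor:dichotomy}(i) and (iii) give $K_{RD}(\ve,\mc P)=1$ for every $\mc P$, every $\ve\in(0,1)$ and all large $R$. The invariant then vanishes for every $s$.

If $\alpha$ is not loosely Kronecker, then $\lambda(\mc P)>0$ for some $\mc P$. By Corollary~\ref{cor:dichotomy}(ii), $K_{RD}(\ve_0,\mc P)\to\infty$. Choose $t_1,t_2,\dots$ with $t_{j+1}\ge t_j+1$ such that
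\[
\log K_{RD}(\ve_0,\mc P)\ge j+1\qquad\text{whenever }\log R\ge t_j.
\]
Take a smooth nondecreasing $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\[
s(R)=1+\sum_{j\ge1}\psi(\log R-t_j).
\]
This function is smooth, nondecreasing and unbounded. Since $|s(aR)-s(R)|\le\norm{\psi'}_\infty|\log a|$, it belongs to $\mc S$. For $t_j\le\log R<t_{j+1}$ and $\ve\le\ve_0$,
\[
s(R)\le j+1\le\log K_{RD}(\ve_0,\mc P)\le\log K_{RD}(\ve,\mc P).
\]
As $s(R)/s(|\det\mc L|\,R)\to1$, we conclude that $h^{\Kak}_{\mu,s}(\alpha,\mc L)\ge1$.\qed

\section{Horocyclic $\R^n$-actions}\label{sec:horo}

We now assume the hypotheses of Theorem~\ref{thm:horo}, with $X=G/\Gamma$ and $\mu$ the Haar probability measure. Write $\mf g=\mf u^-\oplus\mf u^0\oplus\mf u^+$ according to the sign of the eigenvalues of $\ad Y$, so that $\mf u^+=\mf u$.

\subsection{Conformal renormalization}
We use three textbook facts.
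\begin{itemize}
\item The Killing form $\kappa$ of $\mf g$ is invariant and nondegenerate.
\item Every derivation of $\mf g$ is inner \cite[Ch.~II, \S6]{Hel}.
\item Each semisimple element of $\mf g_\C$ lies in a Cartan subalgebra, and for each Cartan subalgebra there is an automorphism of $\mf g_\C$ acting on it as $-\id$ \cite[\S\S8.1, 14.3]{Hum}.
\end{itemize}

\begin{lemma}\label{lem:grading}
There is $H\in\mf g$ such that $\ad H$ acts on $\mf u^-$, $\mf u^0$, $\mf u^+$ as the scalars $-1$, $0$, $1$ respectively.
\end{lemma}

\begin{proof}
An automorphism of $\mf g_\C$ taking $Y$ to $-Y$ exchanges $\mf u^+_\C$ and $\mf u^-_\C$. Hence $\mf u^-$ is also abelian, and
\[
\kappa([\mf u^+,\mf u^-],\mf u^\pm)=\kappa(\mf u^\mp,[\mf u^\pm,\mf u^\pm])=0.
\]
Since $\ad Y$ is skew for $\kappa$, the $\kappa$-orthogonal complement of $\mf u^-\oplus\mf u^+$ is $\mf u^0$. Thus $[\mf u^+,\mf u^-]\subset\mf u^0$. Moreover $\mf u^0$ centralizes $Y$, so it preserves each of the three summands. These relations say that the linear map with the prescribed eigenvalues is a derivation. It is therefore inner.
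\end{proof}

For $R\ge1$ put $a_R=\exp((\log R)H)$. Give $\mf p=\mf u^-\oplus\mf u^0$ a Euclidean norm in which the two summands are orthogonal. Then for $v\in\mf u$ and $p\in\mf p$,
\begin{equation}\label{eq:renorm}
a_R\exp(v)a_R^{-1}=\exp(Rv),\qquad\Ad(a_R)p\in\mf p,\qquad|\Ad(a_R)p|\le|p|.
\end{equation}

\subsection{Matching by holonomy}
We estimate the matching distance on average over the base point. This allows arbitrary partitions and treats compact and noncompact quotients together.

\begin{lemma}\label{lem:holonomy}
For every partition $\mc P$ and $\ve\in(0,1)$, there is a relatively compact open neighborhood $V$ of $e\in G$ such that
\[
\int_Xf_{C_R}(a_Rx,a_Rgx)\,d\mu(x)\le3\ve\qquad\text{for all }g\in V\text{ and }R\ge1.
\]
\end{lemma}

\begin{proof}
The action of $G$ on $L^1(\mu)$ is strongly continuous. Applying this to the indicators of the atoms of $\mc P$, we find $r>0$ such that
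\begin{equation}\label{eq:cont}
\mu\{x:\mc P(\exp(p)x)\ne\mc P(x)\}<\ve\qquad\text{for all }p\in\mf p\text{ with }|p|<r.
\end{equation}
Fix $\chi\in C_c^\infty(\inter C_1)$ equal to $1$ on a cube $S$ with $m(S)>(1-\ve)m(C_1)$.

The map $(p,w)\mapsto\exp(p)\exp(w)$ from $\mf p\times\mf u$ to $G$ is a local diffeomorphism at the origin. For $g$ near $e$ and $v\in C_1$, we may therefore write
\[
\exp(v)\,g\exp(-v)=\exp(p_g(v))\exp(w_g(v)),
\]
where $p_g(v)\in\mf p$ and $w_g(v)\in\mf u$ are smooth in $(g,v)$ and vanish when $g=e$. Since $\mf u$ is abelian, this reads
\begin{equation}\label{eq:hol}
\exp(v)\,g=\exp(p_g(v))\exp(v+w_g(v)).
\end{equation}
Choose $V$ so small that $\norm{p_g}_\infty<r$ and $\norm{(\chi w_g)'}_\infty<\ve$ on $C_1$ for all $g\in V$.

Fix $g\in V$ and $R\ge1$, and define $h$ on $C_R$ by
\[
h(Rv)=R\big(v+\chi(v)w_g(v)\big),\qquad v\in C_1.
\]
Then $\norm{h'-\id}_\infty<\ve$ and $h\in\mc D_{C_R}$. Note that $h$ does not depend on $x$. For $v\in S$, equations \eqref{eq:renorm} and \eqref{eq:hol} give
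\[
\alpha_{Rv}(a_Rgx)=a_R\exp(v)\,gx=\exp\big(\Ad(a_R)p_g(v)\big)\,\alpha_{h(Rv)}(a_Rx).
\]
Here $|\Ad(a_R)p_g(v)|<r$, and the map $x\mapsto\alpha_{h(Rv)}(a_Rx)$ preserves $\mu$. By \eqref{eq:cont}, for each $v\in S$,
\[
\mu\big\{x:\mc P(\alpha_{h(Rv)}(a_Rx))\ne\mc P(\alpha_{Rv}(a_Rgx))\big\}<\ve.
\]
Fubini's theorem and the bound on $m(C_1\setminus S)$ now give
\[
\int_Xd_{C_R}(a_Rx,a_Rgx;h)\,d\mu(x)\le2\ve.
\]
Adding $\norm{h'-\id}_\infty$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:horo}}
Fix $\mc P$ and $\ve\in(0,1)$, and take $V$ from Lemma~\ref{lem:holonomy}. Let $\nu$ be the distribution of $(x,gx)$, where $x$ has distribution $\mu$ and $g$ is chosen independently from normalized Haar measure on $V$. For each $x$, the map $g\mapsto gx$ is a local diffeomorphism $G\to G/\Gamma$, so it pulls $\mu$-null sets back to Haar-null sets. By Fubini's theorem, $\nu\ll\mu\times\mu$.

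Each map $a_R\times a_R$ preserves $\mu\times\mu$. By Theorem~\ref{thm:lln}, the functions $(x,y)\mapsto f_{C_R}(a_Rx,a_Ry)$ therefore converge to $\lambda(\mc P)$ in $L^1(\mu\times\mu)$. They are bounded by $1$ and $\nu\ll\mu\times\mu$, so they also converge in $L^1(\nu)$. Lemma~\ref{lem:holonomy} then gives
\[
\lambda(\mc P)=\lim_{R\to\infty}\int f_{C_R}(a_Rx,a_Ry)\,d\nu(x,y)\le3\ve.
\]
Hence $\lambda(\mc P)=0$ for every $\mc P$, and $\alpha$ is loosely Kronecker by Corollary~\ref{cor:dichotomy}(iii).\qed

\end{document}
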